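# Optimally resilient controllers beyond finite arenas and prefix-independence

Claude

*Autonomous unpublished manuscript*

## Abstract

Neider, Weinert and Zimmermann showed how to synthesize positional optimally resilient strategies for finite games with prefix-independent positional objectives. We lift each of the two restrictions, with matching lower bounds.

For pushdown parity games, we compute the resilience in doubly exponential time, together with an optimal strategy whenever one exists. We prove that the problem is 2EXPTIME-hard already for safety objectives. The previous algorithm handled only safety and took triply exponential time.

On finite arenas, we show that every positional objective admits finite-state optimally resilient strategies. For a nontrivial ω-regular positional objective, the memory required is exactly its number of nontrivial residuals. This answers an open question of Neider, Weinert and Zimmermann.

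## 1. Setting and results

### 1.1 Games with disturbances

An *arena* consists of a countable vertex set $V=V_0\sqcup V_1$, standard edges $E$, and disturbance edges $D\subseteq V_0\times V$. Every vertex has a standard successor, and we regard $E$ and $D$ as disjoint. Paths may use both kinds of edges and may repeat vertices. The *weight* of a path is its number of disturbance edges. A *play* is an infinite path, and its winner depends only on its vertices.

A strategy $\sigma$ of Player 0 maps each vertex history ending in $V_0$ to a standard successor. A play is *consistent* with $\sigma$ if every standard edge it takes from $V_0$ is the prescribed one. Letting $\sigma$ see which edges were disturbances adds no power: a disturbance leading to the intended vertex can be treated as a standard move [1, Remark 1].

For $\alpha\le\omega+1$, the strategy $\sigma$ is *$\alpha$-resilient from $v$* if all consistent plays from $v$ of weight less than $\alpha$ are winning. The *resilience* $r(v)$ is the supremum of those $\alpha$ for which such a strategy exists. A strategy is *optimal from $v$* if it is $r(v)$-resilient from $v$. It is *optimally resilient* if it is optimal from every vertex.

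In a *parity game*, vertices have priorities in $\{0,\dots,d\}$. An infinite path is *even* or *odd* according to its largest recurring priority. Player 0 wins the even plays.

A *pushdown game* has vertices $(q,\gamma)\in Q\times\Gamma^*$, with the top of the stack on the right. The state $q$ determines owner and priority. Standard and disturbance edges are given by finitely many rules $(q,X,\mathit{op},q')$. Here $X$ is the top symbol ($\bot$ for the empty stack) and $\mathit{op}$ is skip, pop or $\mathrm{push}_A$. The initial configuration is $c=(q_I,\varepsilon)$. A *one-counter game* has $|\Gamma|=1$.

The top-rewriting rules of [3] split into at most three such steps through fresh states of priority 0, with only the first step of a disturbance counted as one. This preserves resilience.

A positional strategy is *regular* if its rule at $(q,\gamma)$ is determined by $q$ and the state of a finite automaton after reading $\gamma$.

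On infinite arenas the value $\omega$ need not be attained. For example, let Player 0 push as long as she likes in an odd state and then move to an even state. There she loops, each disturbance pops, and the empty stack loses. She has a $k$-resilient strategy for every finite $k$, but no $\omega$-resilient one. So each vertex has one of four *types*: finite, $\omega$ unattained, $\omega$ attained, or $\omega+1$.

### 1.2 Best previous results

The model is due to Dallal, Neider and Tabuada [2], who solved finite safety games.

**Finite arenas.** The main theorem of Neider, Weinert and Zimmermann [1] computes $r$ and a positional optimally resilient strategy. It assumes a finite arena and a prefix-independent objective whose associated ordinary games are determined, positional and effectively solvable. It uses linearly many calls to a game solver. Recent preprints solve finite parity games in polynomial time (see Comin [15], building on work of OpenAI), which immediately makes that algorithm polynomial for parity games. We do not use this.

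Prefix-dependent objectives are handled in [1] by game reductions, which add memory. Section 4.1 of [1] asks whether this can be avoided for positional objectives.

**Pushdown arenas.** Neider, Totzke and Zimmermann [3] treat safety objectives, for which the value $\omega$ cannot occur. They bound finite values doubly exponentially, and compute $r(c)$ and an optimal strategy in triply exponential time. For one-counter safety games they compute $r(c)$ in polynomial space and a strategy in exponential space. They leave reachability and parity objectives open. The known lower bounds are those of ordinary games: EXPTIME for pushdown games [5] and PSPACE for one-counter games [6].

**Related problems.** Carayol and Hague [4] minimize the number of moves in pushdown reachability games in doubly exponential time. Grover et al. [16] study resilience in stochastic systems.

### 1.3 New results

Throughout, "poly" means a polynomial in the input size.

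**Theorem A.** For pushdown parity games with disturbances, the following hold.

1. The type of $c$ can be computed in exponential time. Deciding $r(c)<\omega$, and deciding $r(c)\ge k$ for $k$ in binary, are EXPTIME-complete.
2. If $r(c)$ is finite, then $r(c)\le 2^{2^{\mathrm{poly}}}$. In doubly exponential time one can compute $r(c)$ and, whenever some strategy is optimal from $c$, a regular positional one.
3. For one-counter games, $r(c)$ and its type can be computed in polynomial space, and the strategy in exponential time.
4. Whether some strategy is optimal from all configurations is decidable in exponential time.
5. Deciding whether $r(c)$ is an odd integer is 2EXPTIME-complete. Finding the first move of a strategy optimal from $c$ is 2EXPTIME-hard. Both lower bounds hold for safety games with $r(c)$ finite.

Objectives given by deterministic parity automata are covered by the usual product.

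For the second theorem, let $W\subseteq C^\omega$. A *finite $W$-game* is a finite arena with a colouring $\mathrm{col}:V\to C\cup\{\varepsilon\}$ in which every cycle contains a vertex with a colour in $C$. A play is winning if its colour sequence is in $W$. Call $W$ *positional* if, in every finite $W$-game without disturbance edges, one positional strategy of Player 0 wins from her whole winning region.

The *residuals* of $W$ are the sets $u^{-1}W=\{w:uw\in W\}$ for $u\in C^*$. Let $\mathrm{res}(W)$ be the number of residuals other than $\emptyset$ and $C^\omega$. Memory is measured as in [1]: a finite automaton reads the vertices of the play, and the move depends on its state and the current vertex.

**Theorem B.**

1. If $W$ is positional, every finite $W$-game has a finite-state optimally resilient strategy. From a vertex of resilience $\omega$ or $\omega+1$, some positional strategy is optimal. From any other vertex, it suffices to know the current vertex and the number of disturbances so far.
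2. If moreover $\mathrm{res}(W)$ is finite, then $\max(1,\mathrm{res}(W))$ memory states suffice.
3. For every ω-regular $W$, positional or not, there is a finite $W$-game in which every optimally resilient strategy needs at least $\mathrm{res}(W)$ memory states.

Hence an ω-regular $W$ always admits positional optimally resilient strategies if and only if it is positional and $\mathrm{res}(W)\le1$.

Prefix-independent objectives have $\mathrm{res}(W)\le 1$, which recovers the positional strategies of [1]. Parts 1 and 2 assume neither regularity nor determinacy. They concern existence and memory, not running time.

**Credit for methods.** Section 2 adapts the ranking and rigged games of [1, 3]. Section 3 is Vardi's two-way automaton construction [7]. Finiteness of $r(c)$ is a boundedness problem of the kind studied with cost automata [12, 13], and its bare decidability may also be obtainable from that theory. Replacing boundedness by a regular condition and pumping a finite witness is a familiar idea there; see also [14]. Counting modulo primes, used in Section 5, appears in [3, 6].

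## 2. Certificates for resilience

In this section, fix a parity game on an arbitrary arena. We use positional determinacy: in an ordinary parity game, the two winning regions partition the vertices, and each player has one positional strategy that wins from their whole region [9].

An *attack* is a subgraph $H$ of the arena such that:

- every vertex of $H$ has an outgoing edge in $H$;
- at each of its Player 0 vertices, $H$ contains a disturbance edge or all standard edges;
- every infinite path of $H$ is odd.

For finite $k$, a *$k$-defence* is a map $\rho:V\to\{0,\dots,k\}$ together with a positional strategy $\sigma$. Let $G_\sigma$ consist of the standard edges that are consistent with $\sigma$ and leave vertices with $\rho\ge1$. We require:

- $\rho$ does not decrease along edges of $G_\sigma$;
- $\rho$ decreases by at most one along disturbance edges;
- every infinite path of $G_\sigma$ is even.

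**Lemma 1.** If an attack contains $v$ and all its paths from $v$ have weight at most $k$, then $r(v)\le k$. If $(\rho,\sigma)$ is a $k$-defence, then $\sigma$ is $\rho(v)$-resilient from every $v$.

*Proof.* Given any strategy, build a consistent play inside the attack. At a Player 0 vertex, take a disturbance edge of $H$ if there is one, and otherwise take the prescribed edge. This play is odd and has weight at most $k$.

For the second claim, a consistent play from $v$ of weight less than $\rho(v)$ keeps $\rho\ge1$. After its last disturbance it lies in $G_\sigma$, so it is even. ∎

**Lemma 2.** For every finite $k$ there is an attack on $\{v:r(v)\le k\}$ all of whose paths have weight at most $k$. There is also a $k$-defence with $\rho=\min(r,k)$.

*Proof.* Put $X_{-1}=\emptyset$. For $j\ge0$, let $U_j$ be the set of vertices with a disturbance edge into $X_{j-1}$. Consider the disturbance-free game in which Player 1 wins by visiting $U_j$ or by producing an odd play. It becomes a parity game when the vertices of $U_j$ are made odd sinks. Let $X_j\supseteq U_j$ be Player 1's winning region, and let $\sigma_j,\tau_j$ be positional winning strategies of Players 0 and 1.

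By induction, $U_j$ and $X_j$ increase with $j$. Let $\ell(v)=\min\{j:v\in X_j\}$, or $\infty$ if there is no such $j$.

*The attack.* Suppose $\ell(v)=j\le k$. If $v\in U_j$, keep one disturbance edge into $X_{j-1}$. Otherwise keep the standard edges consistent with $\tau_j$, which stay in $X_j$. Then $\ell$ never increases along kept edges, and it decreases along kept disturbance edges. So paths from $v$ have weight at most $\ell(v)$.

On an infinite path, $\ell$ is eventually some constant $j$. From then on the path avoids $U_j$ and follows $\tau_j$, so it is odd. Lemma 1 gives $r(v)\le\ell(v)$ whenever $\ell(v)$ is finite.

*The defence.* Put $\rho=\min(\ell,k)$, and play $\sigma_{j-1}$ where $\rho=j\ge1$. Such a vertex lies outside $X_{j-1}$, and so do its consistent standard successors. It also lies outside $U_{j-1}$, so its disturbance successors lie outside $X_{j-2}$. This gives the first two conditions.

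On an infinite path of $G_\sigma$, the bounded nondecreasing value $\rho$ is eventually some constant $j$. The path then follows $\sigma_{j-1}$ outside $X_{j-1}$, so it is even. Lemma 1 gives $r\ge\min(\ell,k)$.

As $k$ was arbitrary, $r=\ell$ where $\ell$ is finite, and $r\ge\omega$ elsewhere. Both claims follow. ∎

For $\alpha\in\{\omega,\omega+1\}$, an *$\alpha$-defence* is a set $X$ together with a positional strategy $\sigma$. The set must be closed under disturbance edges and $\sigma$-consistent standard edges, and every consistent play in $X$ of weight less than $\alpha$ must be even.

**Lemma 3.** For $\alpha\in\{\omega,\omega+1\}$, an $\alpha$-resilient strategy from $v$ exists if and only if some $\alpha$-defence contains $v$.

*Proof.* The strategy of a defence is $\alpha$-resilient from all of $X$.

For the converse, form the *rigged game*. At $u\in V_0$, Player 1 either takes a disturbance edge or moves to a new vertex $\bar u$ of priority 0. There Player 0 chooses a standard successor of $u$. Subdivide each disturbance edge by a new vertex, whose priority is 0 if $\alpha=\omega+1$ and an even number above $d$ if $\alpha=\omega$.

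An $\alpha$-resilient strategy from $v$ wins this ordinary parity game from $v$. Player 0's winning region and positional winning strategy give the defence. ∎

## 3. Finding regular certificates

A *specification* over $\Gamma$ consists of:

- a finite label set $\Sigma$, root labels $\Sigma_0\subseteq\Sigma$, and relations $R_A\subseteq\Sigma^2$ for $A\in\Gamma$;
- a finite set $P$ and, for each $a\in\Sigma$, a set $T(a)$ of moves $(p,\mathit{op},i,p')$ with $p,p'\in P$ and priority $i\in\{0,\dots,e\}$.

A labelling $\lambda:\Gamma^*\to\Sigma$ defines a graph $G_\lambda$ on $P\times\Gamma^*$. Each applicable move in $T(\lambda(\gamma))$ gives an edge $(p,\gamma)\to(p',\mathit{op}(\gamma))$ of priority $i$. The labelling is a *solution* if $\lambda(\varepsilon)\in\Sigma_0$, every pair $(\lambda(\gamma),\lambda(\gamma A))$ is in $R_A$, and $G_\lambda$ has no odd infinite path. Put $m=|P|+|\Gamma|+e$.

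An *excursion at $\gamma$* is a finite path that starts and ends with stack $\gamma$, and all of whose stacks have prefix $\gamma$.

**Lemma 4** (after Vardi [7]). In time $(2|\Sigma|)^{\mathrm{poly}(m)}$ one can decide whether a solution exists. If so, one can construct in the same time a deterministic automaton with $|\Sigma|\,2^{\mathrm{poly}(m)}$ states whose state after $\gamma$ determines $\lambda(\gamma)$, for some solution $\lambda$.

Suppose $|\Gamma|=1$, $m$ is polynomial, labels have polynomial length, and $\Sigma,\Sigma_0,R_A,T$ can be evaluated in polynomial time. Then existence is decidable in polynomial space.

*Proof.* Add to each label a set $S(\gamma)\subseteq P\times\{0,\dots,e\}\times P$ of *summaries*, subject to these conditions.

1. $S(\gamma)$ contains $(p,i,p')$ for each skip move $(p,\mathrm{skip},i,p')$ at $\gamma$.
2. If it contains $(p,i,p')$ and $(p',j,p'')$, then it contains $(p,\max(i,j),p'')$.
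3. It contains the composite of any $\mathrm{push}_A$ move at $\gamma$, at most one summary from $S(\gamma A)$, and a pop move at $\gamma A$. The composite carries the largest of the priorities.
4. It contains no $(p,i,p)$ with $i$ odd.

Each condition involves one node, or a parent and one child. An *ascent* is an infinite path of push edges and summaries with infinitely many pushes. We claim that $G_\lambda$ has no odd path if and only if some such $S$ has no odd ascent.

If $G_\lambda$ has no odd path, let $S(\gamma)$ record the endpoints and largest priority of each nonempty excursion at $\gamma$. Conditions 1–3 hold. An odd ascent or a violation of 4 would expand to an odd path.

Conversely, conditions 1–3 force $S$ to record every nonempty excursion, by induction on length. Cut an odd path at the positions whose stack height is never undercut later. This factors a suffix into pushes and nonempty excursions. If infinitely many factors are pushes, we get an odd ascent. Otherwise the cuts return infinitely often to one configuration, and condition 4 fails. This proves the claim.

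An ascent follows one branch of $\Gamma^*$. By condition 2, it needs at most one summary per node. So a nondeterministic Büchi automaton with $\mathrm{poly}(m)$ states, reading extended labels and directions, recognizes the branches that carry an odd ascent. Determinization [8] and complementation give a parity automaton with $2^{\mathrm{poly}(m)}$ states and $\mathrm{poly}(m)$ priorities. Its states have polynomial-size descriptions, and its transitions are computable in polynomial time.

Now consider a finite parity game in which Builder chooses extended labels that obey the local conditions, and her opponent chooses directions. Builder wins if she is never stuck and the parity automaton accepts. She has a winning strategy exactly when a solution exists, and a positional winning strategy gives the required automaton.

The game has $|\Sigma|2^{\mathrm{poly}(m)}$ vertices, so the classical recursive algorithm [9] meets the time bound. If $|\Gamma|=1$, the opponent has no choices. We then guess an accepting lasso step by step and apply Savitch's theorem. ∎

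**Defences as solutions.** For a $k$-defence of a pushdown game, label $\gamma$ with its top symbol, the values $\rho(q,\gamma)$ for $q\in Q$, and the rules chosen by $\sigma$ at stack $\gamma$. The conditions on $\rho$ involve one node or a parent and a child. The path condition uses $P=Q$. At the root, require $\rho(c)=k$.

There are at most $(k+1)^{|Q|}2^{\mathrm{poly}}$ labels. The counter sits in the labels and not in $P$; this saves an exponential over taking a product of the game with a counter. Lemmas 1, 2 and 4 give the following.

**Corollary 5.** Whether $r(c)\ge k$ is decidable in time $(k+2)^{\mathrm{poly}}$. If it holds, a regular positional strategy that is $k$-resilient from $c$ can be computed in that time.

For $\alpha\in\{\omega,\omega+1\}$, labels record membership in $X$ instead of $\rho$. When $\alpha=\omega$, give disturbance edges an even priority above $d$. By Lemmas 3 and 4, in exponential time we can decide whether an $\alpha$-resilient strategy from $c$ exists and, if so, compute a regular positional one.

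It remains to separate large finite resilience from unattained $\omega$.

## 4. Bounding finite resilience

Call a subgraph *tame* if it has no forward-infinite path $v_0\to v_1\to\cdots$ of infinite weight, and no backward-infinite path $\cdots\to v_1\to v_0$ of infinite weight. The backward condition is what detects the example in Section 1.1.

A subgraph $H$ of a pushdown arena is *$s$-regular* if the set of rules it uses at stack $\gamma$ depends only on the state $\mu(\gamma)$ reached on $\gamma$ by some $s$-state deterministic automaton. Put $n=|Q|$.

**Lemma 6.** In a tame $s$-regular subgraph $H$, every path from $c$ has weight at most $ns(2^{n^2s}+1)$. If $|\Gamma|=1$, its weight is at most $n(1+s(n+1)^{2n})$.

*Proof.* It suffices to treat finite paths. We repeatedly use *shifting*. If $\mu(\gamma)=\mu(\gamma')$ and all stacks of an $H$-path have prefix $\gamma$, then replacing that prefix by $\gamma'$ gives an $H$-path of the same weight.

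*Step 1: nested excursions.* The *profile* of an excursion from $(p,\gamma)$ to $(q,\gamma)$ is $(p,\mu(\gamma),q)$. Suppose that $\pi=x\pi'y$, where $\pi$ and $\pi'$ are excursions of the same profile, at $\gamma$ and $\gamma u$ respectively. Then $\mu(\gamma u^i)=\mu(\gamma)$ for all $i$.

Shifted copies of $x$ lead from $(p,\gamma u^i)$ to $(p,\gamma u^{i+1})$. Shifted copies of $y$ lead from $(q,\gamma u^{i+1})$ to $(q,\gamma u^i)$. If $x$ had positive weight, its copies would form a forward path of infinite weight. If $y$ had positive weight, its copies would form a backward one. So by tameness, $\pi$ and $\pi'$ have equal weight.

*Step 2: all excursions.* Let $h(\pi)\ge1$ be the number of profiles of those contiguous subpaths of $\pi$ that are excursions. We show by induction that an excursion $\pi$ has weight at most $2^{h(\pi)}$.

Take a shortest sub-excursion $\pi'$ with the profile of $\pi$. By Step 1 it has the same weight. If its length is at most one, we are done. Otherwise it is a concatenation of two shorter excursions, or it consists of a push, an excursion and a pop.

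By minimality, these shorter excursions contain no sub-excursion with the profile of $\pi$. So with $h=h(\pi)\ge2$, the weight is at most
$$\max(2\cdot2^{h-1},\ 2^{h-1}+2)=2^h.$$
Hence every excursion has weight at most $2^{n^2s}$.

*Step 3: paths from $c$.* Cut the path after each push that is never undone. Each block is an excursion followed by at most one push. After the start $(p,\gamma)$ of a block, all stacks have prefix $\gamma$.

Suppose that two blocks of positive weight started with the same pair $(p,\mu(\gamma))$. The segment between their starts could then be shifted and repeated forever, contradicting tameness. So at most $ns$ blocks have positive weight, which gives the first bound.

*Step 4: one counter.* Identify stacks with their heights. By tameness, cycles have weight zero, so we may assume that the path $\pi$ is simple.

The *signature* of a height $h$ consists of $\mu(h)$ and the sequence of target states of those edges of $\pi$ that pass between heights $h$ and $h+1$. These edges alternate up and down, and there are at most $2n$ of them. So there are at most $s(n+1)^{2n}$ signatures.

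Suppose that $h<h'$ have the same signature, and that a disturbance edge of $\pi$ starts at a height in $(h,h']$. Take the segments of $\pi$ formed by edges starting at heights at most $h'$. Take also the segments formed by edges starting above $h$, shifted up by $h'-h$. Since the signatures agree, these two families interleave into an $H$-path from $c$.

The new path contains two copies of the edges starting in $(h,h']$, so it has larger weight. Its part up to height $h'$ is unchanged, so the operation can be repeated indefinitely. This contradicts the first bound.

Therefore, as $j\ge1$ ranges over the heights at which a disturbance of $\pi$ starts, the signatures of $j-1$ are distinct. At most $n$ edges of $\pi$ start at each height. The second bound follows. ∎

**Proposition 7.** The value $r(c)$ is finite if and only if some tame attack contains $c$. This is decidable in exponential time. If it holds, then $r(c)\le B$, where $B=2^{2^{\mathrm{poly}}}$ in general and $B=2^{\mathrm{poly}}$ for one-counter games.

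*Proof.* If $r(c)$ is finite, the attack from Lemma 2 has bounded path weights, so it is tame.

Next we describe the tame attacks containing $c$ by a specification. The label of $\gamma$ records:

- its top symbol;
- the states $q$ with $(q,\gamma)\in H$;
- the rules of the $H$-edges leaving configurations with stack $\gamma$;
- the rules of the $H$-edges entering such configurations.

There are $2^{\mathrm{poly}}$ labels. Consistency of these records, the condition $c\in H$, and the first two attack conditions each involve only one node or a parent and a child.

Let $P$ consist of three disjoint copies of $Q$. The first follows $H$, giving each edge the priority of its source plus one. The second follows $H$ with priority 1 on disturbance edges and 0 elsewhere. The third does the same on the reverse of $H$, using the entering rules; reversal exchanges pushes and pops. The absence of odd paths in these copies says exactly that all infinite $H$-paths are odd and that $H$ is tame.

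Lemma 4 decides existence in exponential time. If a tame attack containing $c$ exists, the lemma provides an $s$-regular one with $s=2^{\mathrm{poly}}$. Lemmas 6 and 1 then give $r(c)\le B$. ∎

### Proof of Theorem A, parts 1–4

**Part 1.** Proposition 7 and the tests for $\omega$- and $(\omega+1)$-defences determine the type. Corollary 5 decides binary thresholds in exponential time. When $D=\emptyset$, the value $r(c)$ is $\omega+1$ or $0$ according to the winner of the ordinary game. Deciding that winner is EXPTIME-hard [5].

**Part 2.** If the type is finite, apply Corollary 5 for $k\le B+1$. This finds $r(c)$ and an optimal strategy in time $(B+3)^{\mathrm{poly}}=2^{2^{\mathrm{poly}}}$. For the types $\omega$ attained and $\omega+1$, use the corresponding defence. For the remaining type, no optimal strategy exists.

**Part 3.** Now $B=2^{\mathrm{poly}}$, so all our specifications, for $k\le B+1$, have labels of polynomial length. By Lemma 4, each test takes polynomial space and the strategy takes exponential time.

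**Part 4.** A strategy may depend on the first vertex of the play. So an optimally resilient strategy exists exactly when every configuration has finite resilience or has an $\omega$-resilient strategy.

The second property defines the winning region of the rigged game in Lemma 3, a pushdown parity game of polynomial size. For such a region, a deterministic automaton reading the stack can be computed in exponential time [10].

For the first property, put $F(\gamma)=\{q:r(q,\gamma)<\omega\}$. For $S\subseteq Q$, let $G_S$ be the game in which each $(p,\varepsilon)$ is instead forced into an odd sink if $p\in S$, and into an even sink otherwise. We claim that, for $S=F(\gamma)$,
$$q\in F(\gamma A)\iff (q,A)\text{ has finite resilience in }G_S.$$

The arenas above $\gamma A$ and above $A$ are isomorphic, and can be left only to stack $\gamma$ and $\varepsilon$ respectively. An attack from Lemma 2 containing $(q,\gamma A)$ exits only in states of $S$. Together with the odd sink, its part above $\gamma A$ gives an attack of bounded weight in $G_S$.

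Conversely, an attack in $G_S$ can exit only in states of $S$. Given one with weights at most $k$, follow it against any strategy until the stack returns to $\gamma$, if it ever does. Then follow the attack of Lemma 2. This yields an odd play of weight at most $k+\max_{p\in S}r(p,\gamma)$, where the maximum is 0 if $S$ is empty. The claim follows.

Thus $F$ is computed by an automaton with state set $2^Q$. We find its initial state and transitions by exponentially many uses of Proposition 7, adding a fresh initial state that pushes $A$ where needed. A reachability check in the product of the two automata finishes the proof. ∎

## 5. The 2EXPTIME lower bound

We prove Theorem A(5). Membership follows from part 2. The idea for hardness is that counting disturbances lets the players compare two exponentially long words on the stack.

Our games have an unsafe sink *fail* and a safe sink *ok*. Player 0 loses only by reaching *fail*. Disturbances occur only in an instruction *tick*. This is a Player 0 state whose only standard rule is a self-loop, and whose only disturbance rule skips to the next instruction.

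The resilience of a configuration is then the least $k$ such that Player 1 can force *fail* while passing at most $k$ ticks, provided such a $k$ exists. Indeed, such a strategy defeats every strategy of Player 0 with at most $k$ disturbances. Conversely, if $r\le k$, the attack of Lemma 2 is such a strategy. We call this least number the *price*, which is $\infty$ if there is no such $k$.

Since 2EXPTIME equals alternating exponential space [11], fix an alternating machine $M$ using at most $2^m$ cells on input $x$, with $m$ polynomial in $|x|$. We may assume that all computations halt, the initial configuration is non-halting, and every non-halting configuration has two successors.

Let $N\ge2^m$ be the product of the first $m$ primes. Each of these primes is polynomially bounded in $m$. Encode configurations as words $C_1\cdots C_N$ over the digits $\{0,\dots,b-1\}$. A digit encodes a tape symbol, together with the state if the head is there. Put
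$$\mathrm{val}(C)=\sum_{j=1}^N C_j\,b^{N-j},\qquad K=b^N-1.$$

**Testing the height.** We can branch, at no cost, on whether $N$ divides the stack height. Player 1 announces the answer, and Player 0 accepts or challenges it.

After a challenge, one of the $m$ primes is chosen: by Player 0 if the announcement was "yes", and by Player 1 if it was "no". The control then empties the stack, counting modulo that prime. It enters *fail* if the result supports the announcement, and *ok* otherwise.

A false announcement lets Player 0 force *ok*. Challenging a true one lets Player 1 force *fail* with no further ticks. Prices are therefore the same as if the test were a primitive instruction, and we treat it as one.

**Paying a power of $b$.** With fresh stack symbols $\#_1,\dots,\#_b$, define:

> **Pay:** If $N$ divides the height, tick twice. Otherwise, for $t=1,\dots,b$: push $\#_t$, call Pay, and pop.

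The top symbol shows where a recursive call returns. The return state of the outermost call is kept in the finite control.

Pay restores the stack. At a height congruent to $j\in\{1,\dots,N\}$ modulo $N$, it executes exactly $2b^{N-j}$ ticks, by downward induction on $j$.

**Simulating $M$.** The simulation starts with the empty stack, and the control stores the current state of $M$. Each round has four steps.

1. A successor index $i\in\{0,1\}$ is chosen, by Player 1 if the stored state is existential and by Player 0 otherwise.
2. Player 1 pushes pairs of digits until the height is next divisible by $N$. This writes a two-track block $(C,C')$ of length $N$. The control checks that $C$ is a configuration with $i$-th successor $C'$. In the first round it also checks that $C$ is the initial configuration. A finite automaton of polynomial size performs these checks while the block is written. If they fail, the game enters *ok*. Otherwise the control stores the state of $C'$.
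3. Except in the first round, Player 0 may demand an *audit*.
4. If she does not, the game enters *fail* if $C'$ accepts, enters *ok* if $C'$ rejects, and otherwise starts a new round.

An audit compares $C$ with the second track $Z$ of the preceding block. Player 0 chooses one of two modes.

In the first mode, the control pops the top block, calling Pay $C_j$ times while position $j$ is on top. It then pops the preceding block, calling Pay $b-1-Z_j$ times at position $j$. The second mode uses $b-1-C_j$ and $Z_j$ instead. The height test detects the ends of the blocks, and both modes end in *fail*. Their tick counts are
$$2\bigl(K+\mathrm{val}(C)-\mathrm{val}(Z)\bigr)\quad\text{and}\quad 2\bigl(K-\mathrm{val}(C)+\mathrm{val}(Z)\bigr).$$
If $C=Z$, both equal $2K$. Otherwise one of them is at least $2K+2$. The simulation has no ticks outside audits.

If $M$ accepts $x$, Player 1 copies configurations faithfully and follows an accepting strategy. He reaches *fail* with $0$ or $2K$ ticks.

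If $M$ rejects $x$, Player 0 follows a rejecting strategy and audits the first unfaithful copy in the more expensive mode. Every resulting play reaches *ok* or passes at least $2K+2$ ticks.

So the price $z$ of the simulation is at most $2K$ if $M$ accepts, and at least $2K+2$ if $M$ rejects.

**The complete game.** For $e\in\{1,2\}$, gadget $F_e$ pushes $N$ dummy symbols and calls Pay $b-1$ times after each push. It then ticks $e$ more times and enters *fail*. Its price is $2K+e$.

At $c$, Player 0 chooses between $F_1$ and a state in which Player 1 chooses between $F_2$ and the simulation. Hence
$$r(c)=\max\bigl(2K+1,\ \min(2K+2,z)\bigr)=\begin{cases}2K+1&\text{if $M$ accepts $x$,}\\ 2K+2&\text{otherwise.}\end{cases}$$

In the first case, every optimal strategy starts by moving to $F_1$. In the second case, none does. The game can be constructed in polynomial time, which completes the proof of Theorem A. ∎

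## 6. Arbitrary positional objectives

We now prove Theorem B. Fix a positional $W$ and a finite $W$-game.

A *situation* is a pair $(u,v)\in C^*\times V$. It denotes the game from $v$ with objective $u^{-1}W$, and we write $r(u,v)$ for its resilience. An edge $v\to v'$ leads to the situation $(u\,\mathrm{col}(v),v')$. For infinite $\alpha$, we use the convention $\alpha-1=\alpha$.

**Lemma 8.** For each $1\le\alpha\le\omega+1$ there is a positional strategy $\sigma_\alpha$ with the following properties in every situation of resilience at least $\alpha$.

1. Consistent standard edges lead to resilience at least $\alpha$, and disturbance edges lead to resilience at least $\alpha-1$.
2. Every consistent disturbance-free play is winning. If $\alpha=\omega+1$, every consistent play is winning.

*Proof.* Define a finite disturbance-free arena $\mathcal A_k$ with layers $j=0,\dots,k$. It has Player 1 vertices $(v,j)$, coloured like $v$, and uncoloured Player 0 vertices $(\bar v,j)$ for $v\in V_0$. Its edges are:

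- $(v,j)\to(v',j)$ for standard edges from $V_1$;
- $(v,j)\to(\bar v,j)\to(v',j)$ for standard edges from $V_0$;
- $(v,j)\to(v',j-1)$ for disturbance edges, when $j\ge1$.

Define $\mathcal A_\infty$ in the same way with a single layer $\infty$, in which disturbance edges also stay. By the definition of resilience, Player 0 wins $u^{-1}W$ from $(v,k)$ exactly when $r(u,v)\ge k+1$. She wins it from $(v,\infty)$ exactly when $r(u,v)=\omega+1$.

For $t=1,2,\dots$, put $k_t=\alpha-1$ if $\alpha$ is finite, $k_t=t$ if $\alpha=\omega$, and $k_t=\infty$ if $\alpha=\omega+1$. Enumerate the situations of resilience at least $\alpha$. There are countably many, since we may restrict $C$ here to the colours occurring in the arena. For each of the first $t$ such situations $(u,v)$, add to $\mathcal A_{k_t}$ a fresh path that spells $u$ and leads to $(v,k_t)$.

This is a finite $W$-game, and Player 0 wins from the start of every added path. Take one positional strategy that wins from all of them. Its restriction to the top layer is a positional strategy of the original arena. There are finitely many of those, so one occurs for infinitely many $t$. Call it $\sigma_\alpha$.

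Fix a situation $(u,v)$ of resilience at least $\alpha$. For infinitely many $t$, a strategy that agrees with $\sigma_\alpha$ on the top layer wins $u^{-1}W$ from $(v,k_t)$. This gives property 2.

After a consistent standard edge to $v'$, the same strategy wins the remaining objective from $(v',k_t)$. After a disturbance, it wins from $(v',k_t-1)$, provided $k_t\ge1$; for $\alpha=1$ there is nothing to prove about disturbances. This gives property 1. For $\alpha=\omega$ we use here that $t$ can be arbitrarily large. ∎

**Proof of Theorem B(1).** Suppose $r(v)=\alpha\ge\omega$. By property 1, plays consistent with $\sigma_\alpha$ stay in situations of resilience at least $\alpha$. Apply property 2 after the last disturbance if $\alpha=\omega$, and at the start if $\alpha=\omega+1$. This shows that $\sigma_\alpha$ is optimal from $v$. In particular, the value $\omega$ is always attained.

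Suppose $r(v)=k$ is finite. Play $\sigma_{k-i}$ after $i<k$ disturbances, ignoring those that lead to the intended vertex. Property 1 keeps the resilience at least $k-i$, and property 2 applies after the last disturbance. So this strategy is optimal from $v$.

Remembering the initial vertex combines these strategies into one finite-state optimally resilient strategy. ∎

**Proof of Theorem B(2).** In situation $(u,v)$, play $\sigma_{r(u,v)}(v)$, or move arbitrarily if $r(u,v)=0$. The value $r(u,v)$ depends only on $v$ and the residual $(u\,\mathrm{col}(v))^{-1}W$. So this residual suffices as memory, and only finitely many resilience values occur.

Consider a consistent play from $v$ of weight less than $r(v)$. If $r(v)=\omega+1$, it follows $\sigma_{\omega+1}$ throughout and is winning. Otherwise it has finite weight, and its resilience stays positive by property 1. After the last disturbance the resilience is nondecreasing, hence eventually constant. By property 2, the play is winning.

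Finally, we can discard the memory states $\emptyset$ and $C^\omega$. Once either is reached, the winner no longer depends on later moves, so we may switch to any remaining memory state. If no state remains, $W$ is trivial and one state suffices. ∎

**Proof of Theorem B(3).** Let $R=\mathrm{res}(W)$, which is finite. We may assume $R\ge1$. List the nontrivial residuals as $L_i=u_i^{-1}W$ for $1\le i\le R$, in an order extending inclusion. Thus $L_j\not\subseteq L_i$ for $i<j$.

Residuals are ω-regular, and every nonempty ω-regular language contains an ultimately periodic word. We can therefore build the following finite gadgets, in each of which Player 1 chooses one of finitely many coloured lassos.

- $\mathrm{Good}_j$ offers a nonempty set of words of $L_j$, including a word outside $L_i$ for every $i<j$.
- $\mathrm{Bad}$ offers a word outside $L_i$ for every $i$.

The vertices $s_i$, $h$ and $a_{j,t}$ below are uncoloured and belong to Player 0.

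The game starts at $s_R$. Disturbance edges lead from $s_i$ to $s_{i-1}$ for $i>1$. From each $s_i$, a standard path spelling $u_i$ leads to a common vertex $h$.

At $h$, Player 0 chooses one of $a_{1,0},\dots,a_{R,0}$. From $a_{j,0}$ there is a chain of $j$ disturbance edges
$$a_{j,0}\to a_{j,1}\to\cdots\to a_{j,j-1}\to\mathrm{Bad}.$$
The only standard edge of each $a_{j,t}$ leads to $\mathrm{Good}_j$.

Consider plays of weight at most $R-1$. Reaching $h$ through $u_i$ takes exactly $R-i$ disturbances. So $i-1$ disturbances remain, and the remaining objective is $L_i$. Suppose Player 0 now chooses $a_{j,0}$.

- If $j<i$, the play can reach Bad and lose.
- If $j>i$, the play can enter $\mathrm{Good}_j$ and follow a word outside $L_i$.
- If $j=i$, the play must enter $\mathrm{Good}_i$, and she wins.

So an $R$-resilient strategy from $s_R$ exists, and every such strategy makes $R$ different moves at $h$. Every optimally resilient strategy therefore needs at least $R$ memory states. ∎

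**Example: weak parity.** Here Player 0 wins if the largest colour seen at all is even. This objective is positional. With colours $0,\dots,d$ it has $d$ nontrivial residuals, one for each current maximum below $d$. For $d\ge1$, optimal resilience therefore requires exactly $d$ memory states in the worst case.

This corrects a side remark in [1, Section 4.1], which states that positional strategies suffice for weak parity. None of the theorems of [1] is affected.
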